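# Greedy Consensus Trees by Merging Blocks and Recursing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gawrychowski, Landau, Sung and Weimann showed that the greedy consensus tree of $k$ phylogenetic trees on $n$ leaves can be computed in $O(kn^{1.5}\log n)$ time. Wu improved this to $\tilde O(kn)$. We give a short proof of both results that does not maintain a growing consensus tree. We root each input tree at its centroid, find the maximal accepted sets in one pass that only merges blocks of a partition, and recurse inside the blocks. The only data structure is union–find. The self-contained version is deterministic and takes $O(kn\log^2 n)$ time. With Gabow–Tarjan union–find it takes $O(kn\log n)$ time.

## 1. Introduction

A *phylogenetic tree* on $[n]$, $n\ge2$, is a rooted tree with leaf set $[n]$ in which every inner vertex has at least two children. The *cluster* of a vertex is the set of leaves below it. Two sets *cross* if they intersect and neither contains the other.

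Given $k$ phylogenetic trees on $[n]$, the *frequency* of a cluster is the number of trees that contain it. Scan the distinct clusters in order of non-increasing frequency, breaking ties arbitrarily, and accept each cluster that crosses no previously accepted one. The accepted clusters, ordered by inclusion, form the *greedy consensus tree* [1].

### Previous results

| Authors | Time |
|---|---|
| Jansson, Shen and Sung [5] | $O(kn^2)$ |
| Gawrychowski, Landau, Sung and Weimann [3] | $O(kn^{1.5}\log n)$ |
| Sung [7] | $\tilde O(k^2n)$ |
| Wu [9] | $\tilde O(kn)$ |

The algorithms of [3] and [9] test each cluster against a consensus tree that changes as clusters are inserted. For this, [3] uses augmented link/cut trees, micro–macro decompositions, and pointers into the consensus tree with classified lists of children, all updated under an amortized analysis. The near-linear algorithm of [9] uses dynamic structures based on splay trees.

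### What is new

**Theorem 1.** *The greedy consensus tree of $k$ phylogenetic trees on $[n]$ can be computed deterministically in $O(kn\log n)$ time, for any given ordering of tied clusters.*

The model is the usual word RAM. The proof uses one outside result, the union–find structure of Gabow and Tarjan [2], and only to save a logarithm. Without it the proof is self-contained and gives $O(kn\log^2 n)$, which already implies the bounds of [3] and [9] stated above.

Near-linear time is due to Wu. Our contribution is a simpler algorithm and proof, based on two observations.

1. The *maximal* accepted sets can be found without deciding which smaller sets are accepted. They form a partition that changes only by merging.
2. If each cluster is viewed as a bipartition and represented by its smaller side, each maximal set contains at most half of the leaves. The remaining decisions can then be left to a recursion of logarithmic depth.

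We therefore need no dynamic trees, search trees or lowest-common-ancestor structures. Unlike the insertion procedure of [3], our algorithm needs the order of the clusters in advance. In the consensus problem this order is available.

Sections 2–5 prove Theorem 1. Section 6, which is not needed for it, derives the other theorem of [3], on frequency difference consensus, from the same recursion.

## 2. The problem in terms of splits

An *unrooted tree on $X$* is a tree with leaf set $X$ and no vertex of degree 2. It has fewer than $2|X|$ vertices. Each edge defines a *split* of $X$ into two *sides*. An edge is *inner* if neither endpoint is a leaf. Two splits are *compatible* if some side of one is disjoint from some side of the other.

**Fact 2.** *Let $A$ and $B$ be sides of two splits of $X$. Suppose that (a) $A\cup B\ne X$, or (b) $|A|,|B|\le |X|/2$. Then the splits are compatible if and only if $A$ and $B$ do not cross.*

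*Proof.* Compatibility means that $A\cap B=\emptyset$, $A\subseteq B$, $B\subseteq A$, or $A\cup B=X$. The last alternative is impossible under (a), and implies the first under (b). ∎

An *instance* consists of $k$ unrooted trees on a set $X$ of size $N\ge3$ and a list of distinct inner edges of these trees. The list thus has length $O(kN)$. The *greedy rule* scans the list and accepts an edge if its split is compatible with the splits of all previously accepted edges. A *solution* is an unrooted tree on $X$ whose inner edges define exactly the accepted splits.

**Theorem 3.** *Every instance has a solution, and one can be computed in $O(kN\log N)$ time.*

## 3. The algorithm

**Step 1: Root.** Root each tree at a *centroid*, an inner vertex each of whose child subtrees has at most $N/2$ leaves. To find one, root the tree at any inner vertex and take a lowest vertex with more than $N/2$ leaves below it. After rooting at the centroid, let $L(e)$ be the set of leaves below edge $e$. Thus $|L(e)|\le N/2$.

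**Step 2: Merge.** Start with the partition of $X$ into singleton *blocks*. For each edge $e$ of the list in turn, if $L(e)$ is a union of blocks, merge these blocks into one. Otherwise do nothing.

**Step 3: Recurse.** For each final block $M$, take a new leaf $z_M$ and compute a tree $G_M$ on $M\cup\{z_M\}$. If $|M|=1$, it is a single edge. Otherwise it is the recursively computed solution of the following instance $I_M$.

- From each tree, take the maximal rooted subtrees whose leaf sets are proper subsets of $M$. Attach them, by their parent edges, to a new vertex, and attach $z_M$ to that vertex too. There are at least two such subtrees, so the new vertex has degree at least 3.
- The list consists of the listed edges $e$ with $L(e)\subsetneq M$, in their original order. Each is still an inner edge with side $L(e)$.

**Step 4: Glue.** Identify all the leaves $z_M$ into one vertex. If this vertex has degree 2, replace its two edges by a single edge. Return the resulting tree.

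### Correctness

For the analysis, run the greedy rule alongside Step 2. Let $\mathcal A$ be the family consisting of the singletons and the sets $L(e)$ of the edges accepted so far. By Fact 2(b), the next edge $e$ is accepted exactly when $L(e)$ crosses no member of $\mathcal A$.

**Lemma 4.** *Throughout Step 2, the blocks are the maximal members of $\mathcal A$.*

*Proof.* This holds initially. Consider the next edge $e$.

Suppose $L(e)$ is a union of blocks. Every member of $\mathcal A$ lies in a block, so it is contained in $L(e)$ or disjoint from it. Hence $e$ is accepted, and $L(e)$ replaces those blocks as a maximal member.

Otherwise, some block $M$ meets $L(e)$ without being contained in it. Either $L(e)\subsetneq M$, or $L(e)$ crosses $M$ and $e$ is rejected. In both cases the maximal members do not change. ∎

In particular, **every block has at most $N/2$ elements, and there are at least two blocks.** Each $I_M$ has at most $N/2+1<N$ leaves, so the recursion terminates.

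**Lemma 5.** *The algorithm returns a solution.*

*Proof.* We use induction on $N$. Fix a final block $M$ and a listed edge $e$ with $L(e)\subsetneq M$. By Lemma 4, every accepted set lies in a final block. If it lies in another block, or equals $M$, it does not cross $L(e)$. So $e$ is accepted exactly when $L(e)$ crosses no previously accepted proper subset of $M$.

By Fact 2(a), this is also the greedy rule of $I_M$, because all these sets avoid $z_M$. By induction along its list, $I_M$ therefore accepts exactly those of its edges that the original instance accepts.

The sides avoiding $z_M$ of the edges of $G_M$ are thus $M$, the singletons in $M$, and the accepted proper subsets of $M$. Over all blocks, these are exactly the members of the final family $\mathcal A$. After gluing, an edge with such a side $S$ defines the split $\{S,X\setminus S\}$. Removing a vertex of degree 2 only combines two edges with the same split. Hence the returned tree has exactly the accepted splits and the splits of the leaf edges. ∎

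## 4. Running time

**Lemma 6.** *Excluding recursive calls, the algorithm takes $O(kN\log N)$ time with elementary union–find, and $O(kN)$ time with that of [2].*

*Proof.* Steps 1 and 4 take $O(kN)$ time. For Step 3, compute bottom-up, for each vertex, the number of leaves below it and the block containing all of them, if there is one. This identifies the required subtrees. Each vertex goes to at most one subinstance, and each subinstance gets $2k$ new vertices. One scan distributes the list. So Step 3 takes $O(kN)$ time, including renumbering the leaves of each subinstance.

For Step 2, call one element of each block its *leader*. Initially all elements are leaders and all edges are unmarked. Run the following loop.

> For each edge $e$ of the list in turn, if $e$ is unmarked:
> 1. Find the leaders $x_1,\dots,x_s$ in $L(e)$.
> 2. For $t=2,\dots,s$, demote $x_t$, record the pair $\{x_1,x_t\}$, and mark all edges of the $x_1$–$x_t$ path in each of the $k$ trees.

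Inductively, the blocks are the connected components of the graph of recorded pairs. So $L(e)$ is a union of blocks if and only if no recorded pair has exactly one element in $L(e)$, that is, if and only if $e$ is unmarked. The loop therefore implements Step 2. Each recorded pair demotes a leader, so there are fewer than $N$ pairs in total.

*Finding the leaders.* Keep a scratch copy of each tree. Let $u$ be the lower end of $e$. Traverse the subtree of $u$ in the copy and collect the leaders. Then delete everything below $u$ and give $u$ the single child $x_1$.

Since $x_1$ is the only leader that remains in $L(e)$, every surviving vertex still has the correct leaders below it. The leaf set of a deleted inner vertex lies strictly inside a block, so no later traversal has to start there. Each traversal is paid for by the vertices it deletes, and it adds only one vertex. The total cost is $O(kN)$.

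*Marking a path.* Let $\mathrm{top}(v)$ be the highest vertex reachable from $v$ along marked edges. We mark the $x$–$y$ path by the standard contraction loop of incremental 2-edge-connectivity (cf. [8]):

> While $\mathrm{top}(x)\ne \mathrm{top}(y)$, mark the edge above the deeper of these two vertices, breaking ties arbitrarily.

To verify this, suppose $a=\mathrm{top}(x)$ is at least as deep as $b=\mathrm{top}(y)\neq a$. If $a$ were an ancestor of $y$, it would lie strictly below $b$ on the marked path from $y$ to $b$. Its parent edge would then be marked, contrary to the definition of $a$. So $a$ is an ancestor of $x$ but not of $y$, and its parent edge is an unmarked edge of the $x$–$y$ path. When the loop ends, $x$ and $y$ are connected by marked edges, so the whole path is marked.

Every iteration marks a new edge, and there are fewer than $N$ paths per tree. Each tree thus needs $O(N)$ markings and $\mathrm{top}$ queries.

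These are union–find operations on the components formed by the marked edges. Store with each vertex its component, and with each component its vertex list and top vertex. When two components merge, relabel the vertices of the smaller one. A query takes constant time. A vertex is relabelled $O(\log N)$ times, because its component at least doubles each time. This gives $O(N\log N)$ time per tree.

Alternatively, Gabow and Tarjan [2] show that on a rooted tree with $p$ vertices, given in advance, any sequence of $q$ such operations takes $O(p+q)$ time. This gives $O(N)$ time per tree. ∎

*Proof of Theorem 3.* Correctness is Lemma 5. Define the *size* of an instance to be $m=N-2\ge1$. By Lemma 6, a call costs $O(km)$, excluding recursion. The instance $I_M$ has size $|M|-1\le m/2$. Since there are at least two blocks,
$$\sum_M(|M|-1)\le N-2=m.$$
The recursion therefore has $O(\log N)$ levels, each of total size at most $m$. The total time is $O(kN\log N)$, or $O(kN\log^2N)$ with elementary union–find. ∎

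## 5. Proof of Theorem 1

It remains to count frequencies. The next lemma is known, and we include its proof for completeness. Halving the leaf set and sorting pairs of names is used in [3], and the $O(kn\log n)$ version is due to Jansson, Sung, Tabatabaee and Yang [6].

**Lemma 7.** *In $O(kn\log n)$ time, the vertices of $k$ phylogenetic trees on the same $n$ leaves can be given names in $\{1,\dots,2kn\}$ so that two names are equal exactly when the clusters are equal.*

*Proof.* If there is only one leaf, use the name 1. Otherwise divide the leaves into halves $Y_1,Y_2$. Restrict each tree to $Y_j$ by deleting the vertices with no leaf of $Y_j$ below them and suppressing the vertices left with one child. One bottom-up pass does this in linear time. It also links each original vertex, with cluster $S$ say, to the vertex with cluster $S\cap Y_j$, if that set is nonempty.

Name the vertices of the two restricted collections recursively. A cluster $S$ is determined by the pair of names of $S\cap Y_1$ and $S\cap Y_2$, using 0 for the empty set. Radix sort these pairs in $O(kn)$ time, and name each vertex by the rank of its pair among the distinct pairs. There are $O(\log n)$ levels of recursion, each costing $O(kn)$. ∎

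*Proof of Theorem 1.* Apply Lemma 7. The frequency of a cluster is the number of occurrences of its name, so counting sort orders the distinct clusters by frequency in $O(kn)$ time. Omit $[n]$ and the singletons, which cross nothing.

Attach a new leaf $\rho$ to the root of every input tree, obtaining unrooted trees on $[n]\cup\{\rho\}$. The remaining clusters are exactly the sides avoiding $\rho$ of the inner edges. List one edge for each of these clusters, in the required order.

By Fact 2(a), the greedy rule on this list accepts exactly the listed clusters that greedy consensus accepts. Compute a solution by Theorem 3, root it at the neighbour of $\rho$, and delete $\rho$. The result is the greedy consensus tree. ∎

## 6. A by-product: frequency difference consensus

The *frequency difference consensus tree* consists of the input clusters that are strictly more frequent than every input cluster crossing them. It was computed in $O(kn\log^2n)$ time in [3] and in $O(kn\log n)$ time in [6]. Our recursion recovers both bounds.

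Give each listed edge its frequency as a weight. For an edge $g$ of the solution, let $w(g)$ be the largest weight of a listed edge whose split is incompatible with that of $g$. An empty maximum is 0.

Every frequency difference cluster is accepted by greedy consensus, because all clusters crossing it come later. It therefore suffices to contract each inner edge $g$ of the greedy tree whose frequency is at most $w(g)$. These frequencies are found by applying Lemma 7 to the input trees together with the greedy tree. It remains to make each recursive call also return $w$.

Call a listed edge *dropped* if it is passed to no subinstance. In Step 4, before removing a vertex of degree 2, root the glued tree at the identified vertex. Let $g$ be an edge with lower end $v$. The set $S$ of leaves below $v$ lies in a block $M$. By Fact 2(b), a listed edge $e$ is incompatible with $g$ exactly when $L(e)$ crosses $S$.

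- If $e$ is not dropped, crossing requires $L(e)\subsetneq M$. By Fact 2(a), the call on $I_M$ has already computed the maximum over these edges. If $|M|=1$, there are none.
- If $e$ is dropped, then $L(e)\subsetneq S$ is impossible. So $L(e)$ crosses $S$ exactly when $e$ separates two elements of $S$.

Thus $w(g)$ is the larger of its recursive value and $h(v)$, where $h(v)$ is the largest weight of a dropped edge separating two leaves below $v$.

Fix a leaf $x_v$ below each vertex $v$. Let $d(x,y)$ be the largest weight of a dropped edge on the $x$–$y$ path in any of the $k$ trees. Then $h=0$ at the leaves, and
$$h(v)=\max_{c\text{ a child of }v}\ \max\{h(c),\,d(x_v,x_c)\}.$$
Indeed, every edge counted on the right separates two leaves below $v$, and a dropped edge not counted there has all these leaves on the same side as $x_v$.

Evaluating the recurrence takes $O(N)$ path-maximum queries in each of $k$ static trees. Standard doubling, which stores each vertex's $2^j$-th ancestors and the maximum weights on the paths to them, answers these in $O(N\log N)$ time per tree. The total over the recursion is $O(kn\log^2 n)$. Alternatively, a batch of $q$ path-maximum queries on a $p$-vertex tree can be answered in $O(p+q)$ time [4], which gives $O(kn\log n)$.
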